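\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\jD}{\langle D\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title[The Muskat problem with $H^2$ data]{A short proof of well-posedness for the Muskat problem with $H^2$ initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the four theorems of Cheng, Granero-Belinch\'on and Shkoller on the Muskat problem with $H^2$ data. For two fluids of arbitrary viscosities, with or without curved walls, one contraction in a space of Fourier majorants yields the solution, its gain of half a derivative, its analyticity and, in the periodic case, its global existence. The only elliptic estimate it needs comes from an explicitly solvable ordinary differential equation. For one fluid and data of any size, Cauchy's theorem expresses the speed of the interface through its tangent angle up to a smoother remainder, and a second contraction completes the proof.
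\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
We study the Muskat problem
\begin{subequations}\label{muskat}
\begin{alignat}{2}
\mu u+\nabla p&=-\rho e_2\qquad&&\text{in }\Omega,\\
\dv u&=0&&\text{in }\Omega,\\
u\cdot n&=0&&\text{on }\partial\Omega,\\
h_t&=u\cdot(-h',1)\qquad&&\text{on }\{y=h(x,t)\}.
\end{alignat}
\end{subequations}
Two fluids fill a porous medium $\Omega$ and are separated by the graph of $h(\cdot,t)$, a function of $x\in\Gamma$, where $\Gamma=\R$ or $\Gamma=\T=\R/2\pi\mathbb Z$. The viscosity and density $(\mu,\rho)$ equal the positive constants $(\mu^+,\rho^+)$ above the graph and $(\mu^-,\rho^-)$ below it.

Cheng, Granero-Belinch\'on and Shkoller \cite{CGS} developed a well-posedness theory for \eqref{muskat} with $h(\cdot,0)\in H^2$. Our purpose is to prove their results by a more direct route.

\subsection{Darcy's law}
Darcy's law (\ref{muskat}a) and the constraint (\ref{muskat}b) are imposed in the sense of distributions in all of $\Omega$. They therefore include the continuity of the pressure and of the normal velocity across the interface. A \emph{solution} is a function $h\in C([0,T];H^2(\Gamma))$, whose graph does not meet $\partial\Omega$, together with velocities $u(t)\in L^2(\Omega)$ satisfying \eqref{muskat}. The boundary values in (\ref{muskat}c,d) are normal traces.

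\subsection{The geometries}
We treat three two-phase problems:
\begin{itemize}
\item[\bf(a)] \emph{infinitely deep}: $\Gamma=\R$ and $\Omega=\R^2$;
\item[\bf(b)] \emph{confined}: $\Gamma=\R$ and $\Omega=\{-d^-+\gamma^-(x)<y<d^++\gamma^+(x)\}$, with constants $d^\pm>0$ and functions $\gamma^\pm\in H^2(\R)$;
\item[\bf(c)] \emph{periodic}: $\Gamma=\T$ and $\Omega=\T\times\R$.
\end{itemize}
In the \emph{one-phase problem}, $\Gamma=\T$ and a single fluid occupies $\Omega(t)=\{c_b<y<h(x,t)\}$. Equations (\ref{muskat}a,b,d) hold with $(\mu,\rho)=(\mu^-,\rho^-)$, and they are supplemented by $p=0$ on the graph and $u_2=0$ on $\{y=c_b\}$.

\subsection{The Rayleigh--Taylor stability condition}
As in \cite{CGS}, the heavier fluid is always the lower one. We write
\[
\varrho=\rho^--\rho^+>0,\qquad \kappa=\frac{\varrho}{\mu^++\mu^-},
\]
with $\rho^+=0$ in the one-phase problem. For that problem we also assume, as in \cite{CGS}, that initially
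\begin{equation}\label{RT}
-\nabla p\cdot(-h',1)>0\quad\text{on the interface}.
\end{equation}
This condition is now known to hold automatically \cite{NP}; we do not use that fact.

\subsection{Prior results}
Local existence for smoother data was obtained in \cite{Am,CG,CCG}, and between flat walls in \cite{CGO}. The proof in \cite{CGS} flattens the interface, mollifies the resulting system, derives energy and div--curl estimates that are uniform in the mollification, and passes to the limit. Uniqueness, decay and smoothing then require further estimates.

More general local theorems have since been found. Matioc \cite{Ma} treated large $H^2$ data with a viscosity jump and no walls, using singular integrals and analytic semigroups. Abels, Matioc and Walker \cite{AMW} have taken this approach to critical Besov spaces. Nguyen and Pausader \cite{NP} covered all subcritical Sobolev spaces and Lipschitz walls by paralinearizing the Dirichlet--Neumann operator. Alazard, Meunier and Smets \cite{AMS} gave a short treatment of the infinitely deep one-phase problem, which rests on earlier paradifferential estimates for that operator.

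For small data without walls, smallness in the Wiener algebra was used in \cite{CCGS} and, with a viscosity jump, in \cite{GGPS}. Two works are closest to our two-phase argument. Beck, Sosoe and Wong \cite{BSW} applied the Fourier majorants of Duchon and Robert \cite{DR} to the contour equation for equal viscosities. Nguyen \cite{Ng} allowed different viscosities and used successive fixed points in Chemin--Lerner spaces, for the potential, for its trace and for the interface. Neither paper considers walls.

\subsection{The method}
We take the space of majorants from \cite{DR,BSW}. The expansion of a flattened elliptic problem in a Neumann series is also classical; see \cite{NR,Ng}. What we add is to place the majorant on the velocity in the bulk, uniformly in the vertical variable. Products then become convolutions, traces lose nothing, and the flat transmission problem is estimated one frequency at a time. An exponential weight that vanishes at the walls makes it irrelevant that the walls are only $H^2$. No singular integral, commutator estimate, regularization or compactness argument is needed.

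For the one-phase problem we use the logarithm of a complex velocity, as Levi-Civita \cite{LC} did for water waves. We split a Cauchy integral into a Hilbert transform and a smoothing operator, as in \cite{HLS,Am}. Like \cite{AMS}, we differentiate the equation to make it quasilinear. The closing contraction is of the kind used in \cite{CL}, and smoothing follows from Angenent's parameter trick \cite{An}, which was applied to the Muskat problem in \cite{Ma}. Two textbook theorems are quoted in this part, Schauder's estimate and Lions' theorem. They are stated in Appendix~\ref{app}.

\section{Statement of the main theorems}

\begin{theorem}[Local well-posedness for two phases]\label{T1}
In cases {\bf(a)} and {\bf(b)} there are $\eps,T,C>0$, depending only on $\mu^\pm,\rho^\pm,d^\pm$, with the following property. Suppose that $h_0\in H^2(\R)$ satisfies
\begin{equation}\label{small}
\int(1+|\xi|)\,|\hat h_0(\xi)|\,d\xi\le\eps,
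\end{equation}
and, in case {\bf(b)}, that $|\gamma^\pm|_2\le\eps$. Then \eqref{muskat} has a unique solution $h\in C([0,T];H^2)$ with $h(0)=h_0$. It belongs to $L^2(0,T;H^{2.5})$ and satisfies
\begin{gather}
|h(t)|_0^2+\frac2\varrho\int_0^t\!\!\int\mu|u|^2\,dx\,dy\,ds=|h_0|_0^2,\label{energy}\\
\sup_{0\le t\le T}|h(t)|_2^2+\int_0^T|h(t)|_{2.5}^2\,dt\le C|h_0|_2^2.\label{bound}
\end{gather}
\end{theorem}

By the Cauchy--Schwarz inequality, for each $s>0$ there is $\sigma_s>0$ such that $|h_0|_{1.5+s}<\sigma_s$ implies \eqref{small}. This is the hypothesis of \cite{CGS}. The norm $|h_0|_2$ may be arbitrarily large.

\begin{theorem}[Global well-posedness and decay]\label{T2}
In case {\bf(c)} there is $\eps>0$, depending only on $\mu^\pm,\rho^\pm$, with the following property. If $h_0\in H^2(\T)$ has mean zero and satisfies \eqref{small}, in particular if $|h_0|_2$ is small, then \eqref{muskat} has a unique global solution. It satisfies \eqref{energy}, \eqref{bound} with $T=\infty$, $|h(t)|_2\to0$, and
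\begin{equation}\label{decay}
|h(t)|_r^2\le c(h_0)\,e^{-(2-r)\kappa t},\qquad 0\le r\le2 .
\end{equation}
\end{theorem}

\begin{theorem}[Local well-posedness for one phase]\label{T3}
Let $h_0\in H^2(\T)$ satisfy $h_0>c_b$ and \eqref{RT}. For some $T=T(h_0)>0$, the one-phase problem has a unique solution $h\in C([0,T];H^2)\cap L^2(0,T;H^{2.5})$ with $h(0)=h_0$. It satisfies \eqref{energy}, and \eqref{bound} with $C=2$.
\end{theorem}

\begin{theorem}[Instantaneous smoothing]\label{T4}
The solutions in Theorems \ref{T1}--\ref{T3} satisfy $h(\cdot,t)\in C^\infty(\Gamma)$ for $0<t\le T$. Those in Theorems \ref{T1} and \ref{T2} are real analytic in $x$ for $t>0$.
\end{theorem}

\begin{remark}
We have kept the physical constants. The energy law stated in \cite{CGS} is \eqref{energy} with $\varrho=2$. The decay rates there are computed for $\kappa=1$ and read $e^{-(1-r/2)\alpha t}$ with $\alpha<2$. Estimate \eqref{decay} includes the endpoint $\alpha=2$.
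\end{remark}

\subsection{Notation}
We write $|f|_s=\|f\|_{H^s(\Gamma)}$, $f'=\partial_xf$ and $\nabla^\perp=(-\partial_y,\partial_x)$. The Fourier transform acts in $x$ only and is normalized so that $\widehat{fg}=\hat f*\hat g$. On $\T$, integrals in $\xi$ are sums over $\mathbb Z$. The operators $\Lambda$, $\jD$ and $H$ have symbols $|\xi|$, $\jx=1+|\xi|$ and $-i\sgn\xi$.

For $m=m(\xi)\ge0$ we set $\|m\|_1=\int m\,d\xi$ and $\|m\|_*=\|\jx m\|_{L^2}$. The Cauchy--Schwarz and Young inequalities, together with $\jx\le\langle\xi'\rangle+\langle\xi-\xi'\rangle$, give
\begin{equation}\label{conv}
\|m\|_1\le C\|m\|_*,\qquad \|m*\ell\|_*\le\|m\|_*\|\ell\|_1+\|m\|_1\|\ell\|_* .
\end{equation}
In Sections \ref{S3}--\ref{S6}, constants $C$ depend only on $\mu^\pm,\rho^\pm,d^\pm$.

\section{The two-phase problem on a fixed domain}\label{S3}
Time is frozen in this section and the next.

\subsection{Flattening the interface}
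Let $I=(-d^-,d^+)$ in case {\bf(b)} and $I=\R$ otherwise, and put $S=\Gamma\times I$. We call the intervals $I\cap\{\pm y>0\}$ the \emph{layers}. On $S$, the symbols $\mu,\rho$ mean $\mu^\pm,\rho^\pm$ on the respective layers. In case {\bf(b)} define, for $\pm y>0$,
\[
d(y)=d^\pm-|y|,\qquad \eta(\cdot,y)=\frac{d(y)}{d^\pm}\,h+\frac{|y|}{d^\pm}\,e^{-d(y)\Lambda}\gamma^\pm .
\]
In the other cases let $\eta=h$, $\gamma^\pm=0$ and $d(y)=d^\pm=\infty$. Set $d_0=\min(d^+,d^-)$ and $\nu=\jx(|\hat\gamma^+|+|\hat\gamma^-|)$. Then
\begin{equation}\label{eta}
|\widehat{\nabla\eta}(\xi,y)|\le C\jx|\hat h(\xi)|+Ce^{-d(y)|\xi|}\nu(\xi).
\end{equation}
If $\jx\hat h$ and $\nu$ are small in $L^1$, then $\nabla\eta$ is small in $L^\infty$. In that case $\psi(x,y)=(x,y+\eta)$ is a bi-Lipschitz map of $S$ onto $\Omega$ which takes $\{y=0\}$ to the interface.

Let $v=u\circ\psi$, and define
\begin{equation}\label{wq}
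\begin{aligned}
w&=v+F, & F&=(\eta_yv_1,\,-\eta_xv_1),\\
q&=\mu(v+G),\qquad & G&=(\eta_xv_2,\ \eta_yv_2).
\end{aligned}
\end{equation}
We abbreviate $(F,G)=Bv$. The matrix $B$ is \emph{linear} in $\nabla\eta$.

The field $w$ is the Piola transform of $u$: if $u=\nabla^\perp\chi$, then $w=\nabla^\perp(\chi\circ\psi)$. Thus (\ref{muskat}b,c) say that $w\in\nabla^\perp\mathcal H$, where $\mathcal H=H^1_0(S)$ in case {\bf(b)} and $\mathcal H=\{\chi:\nabla\chi\in L^2(S)\}/\R$ otherwise. Moreover, the right side of (\ref{muskat}d) is $w_2(\cdot,0)$.

Darcy's law becomes $q=-\nabla(p\circ\psi)-\rho\nabla(y+\eta)$. Such a $p$ exists exactly when
\begin{equation}\label{curl}
\partial_yq_1-\partial_xq_2=\varrho\,h'\,\delta_{\{y=0\}} .
\end{equation}
On $\T\times\R$ there is no obstruction to the periodicity of $\chi$ or $p$. Indeed, $\int w_2\,dx$ and $\int q_1\,dx$ are constant in $y$ and square integrable, so they vanish. Since test functions are dense in $\mathcal H$, equations (\ref{muskat}a--c) are equivalent to
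\begin{equation}\label{weak}
w\in\nabla^\perp\mathcal H,\qquad \int_Sq\cdot\nabla^\perp\zeta=-\varrho\,\langle h,\zeta_x(\cdot,0)\rangle\quad\text{for all }\zeta\in\mathcal H .
\end{equation}
We have $q\cdot w=\mu(1+\eta_y)|v|^2$. Choosing $\nabla^\perp\zeta=w$ therefore gives
\begin{equation}\label{diss}
\int_\Omega\mu|u|^2=-\varrho\,\langle h,w_2(\cdot,0)\rangle .
\end{equation}

\subsection{The flat problem}
Now regard $h\in H^1(\Gamma)$ and $X=(F,G)\in L^2(S)$ as independent data, and keep the relations $w=v+F$ and $q=\mu(v+G)$. Since $|\zeta_x(\cdot,0)|_{-1/2}\le C\|\nabla\zeta\|_{L^2}$, the Riesz representation theorem shows that \eqref{weak} has a unique solution $v\in L^2(S)$. We write
\begin{equation}\label{flat}
v=Vh+KX,\qquad w_2(\cdot,0)=-\lambda(D)h+MX .
\end{equation}
The linear operators $V:H^1\to L^2$, $K:L^2\to L^2$ and $M:L^2\to H^{-1/2}$ are bounded. The multiplier $\lambda$ is computed in Lemma \ref{Lflat}.

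Return to $X=Bv$. If $\|\nabla\eta\|_{L^\infty}$ is small, then $v=Vh+KBv$ has exactly one solution in $L^2$, given by a Neumann series. Hence $h$ determines $u$, and \eqref{muskat} is equivalent to
\begin{equation}\label{evol}
h_t+\lambda(D)h=N(h),\qquad N(h)=\sum_{j\ge1}MB(KB)^{j-1}Vh .
\end{equation}
The series converges in $H^{-1/2}$.

\section{Fourier majorants}\label{S4}
Fix a finite $\tau\in[0,d_0/2]$ and let $\vartheta(y)=\min(\tau,d(y)/2)$. This function is $\frac12$-Lipschitz, and $\vartheta\le\vartheta(0)=\tau$. For $X$ defined on $S$ and $f$ defined on $\Gamma$, we write
\[
X\prec m\quad\text{if}\quad|\hat X(\xi,y)|\le e^{-\vartheta(y)|\xi|}m(\xi),\qquad
f\prec m\quad\text{if}\quad|\hat f(\xi)|\le e^{-\tau|\xi|}m(\xi),
\]
almost everywhere. By the triangle inequality in the exponent,
\begin{equation}\label{prod}
X\prec m,\quad Y\prec\ell\qquad\Longrightarrow\qquad XY\prec m*\ell .
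\end{equation}
No constant below depends on $\tau$.

\subsection{The estimate for the flat problem}

\begin{lemma}\label{Lflat}
In \eqref{flat} we have, with the convention $\coth\infty=1$,
\[
\lambda(\xi)=\frac{\varrho|\xi|}{\mu^+\coth(d^+|\xi|)+\mu^-\coth(d^-|\xi|)} .
\]
If $\jD h\prec m$, then $Vh\prec Cm$. If $X\prec m$, then $KX\prec Cm$ and $MX\prec Cm$. In case {\bf(c)}, $MX$ has mean zero.
\end{lemma}

\begin{proof}
Let $X\prec m$. Fix $\xi\neq0$, and put $k=|\xi|$, $a=-i\sgn(\xi)\,\hat q_1(\xi,\cdot)$ and $b=\hat w_2(\xi,\cdot)$. By $\dv w=0$ and \eqref{curl}, on each layer
\begin{equation}\label{ode}
\partial_yb=k\,(a/\mu+f_1),\qquad \partial_ya=k\mu\,(b+f_2),
\end{equation}
where $f_1=-i\sgn(\xi)(\hat F_1-\hat G_1)$ and $f_2=\hat G_2-\hat F_2$. For almost every $\xi$, the functions $a,b$ are $H^1$ on each layer, hence bounded. The function $b$ is continuous at $0$ and vanishes at the walls, and the jump $[a]=a(0+)-a(0-)$ equals $\varrho k\hat h$.

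We first solve \eqref{ode} on each layer separately. Extend $f_1$ and $\vartheta$ evenly, and $f_2$ oddly, across the endpoints of the layer, so that they are defined on $\R$. With $\mu$ constant, \eqref{ode} has exactly one bounded solution $(a_0,b_0)$ on $\R$:
\[
b_0+\frac{a_0}\mu=-k\int_y^\infty e^{-k(y'-y)}(f_1+f_2)\,dy',\qquad
b_0-\frac{a_0}\mu=k\int_{-\infty}^ye^{-k(y-y')}(f_1-f_2)\,dy' .
\]
By uniqueness, $b_0$ is odd about each endpoint of the layer, so it vanishes there. Since $\vartheta$ is $\frac12$-Lipschitz and $\int ke^{-k|s|/2}ds=4$,
\begin{equation}\label{part}
|a_0(y)|+|b_0(y)|\le Ce^{-k\vartheta(y)}m(\xi).
\end{equation}

The difference $(a_1,b_1)=(a-a_0,b-b_0)$ is a bounded solution of the homogeneous system. It satisfies $b_1(0\pm)=b(0)$, and $b_1=0$ at the walls. Hence, for $\pm y>0$,
\[
b_1=b(0)\,\frac{\sinh(kd(y))}{\sinh(kd^\pm)},\qquad a_1=\mp\mu^\pm b(0)\,\frac{\cosh(kd(y))}{\sinh(kd^\pm)} .
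\]
Without walls, both quotients are to be read as $e^{-k|y|}$. Let $\Theta=\mu^+\coth(kd^+)+\mu^-\coth(kd^-)$, so that $\Theta\ge\mu^++\mu^-$. Then $[a_1]=-\Theta b(0)$, and the jump condition gives
\[
b(0)=\frac{-\varrho k\hat h+[a_0]}{\Theta},\qquad
|a_1|+|b_1|\le C\Theta|b(0)|\le Ck|\hat h|+Ce^{-k\tau}m(\xi).
\]
The first formula identifies $\lambda$ and, by \eqref{part}, bounds $MX$. The second, together with \eqref{part} and $\vartheta\le\tau$, bounds $Vh$ and $KX$, because $v=(q_1/\mu-G_1,\,w_2-F_2)$. Finally, in case {\bf(c)} we have $\hat q_1(0,\cdot)=\hat w_2(0,\cdot)=0$, as noted after \eqref{curl}. This settles the mode $\xi=0$.
\end{proof}

\subsection{The estimate for the nonlinearity}

\begin{proposition}\label{PN}
There are $\eps_1,C>0$ with the following property. Let $h_1,h_2\in H^2$ satisfy $\jD h_i\prec m$ and $\jD(h_1-h_2)\prec\ell$, where $\|m+\nu\|_1\le\eps_1$. Then
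\[
N(h_1)-N(h_2)\prec\mathcal R*\ell
\]
for a function $\mathcal R\ge0$, determined by $m+\nu$, with
\[
\|\mathcal R\|_1\le C\|m+\nu\|_1,\qquad \|\mathcal R\|_*\le C\|m+\nu\|_* .
\]
\end{proposition}

\begin{proof}
By \eqref{eta}, $B_i\prec C(m+\nu)$. The walls cancel in $\eta_1-\eta_2$, so $B_1-B_2\prec C\ell$. The $j$th term in \eqref{evol} is linear in each of its $j$ factors $B$ and in $h$. Its increment therefore telescopes into $j+1$ terms, each with exactly one factor replaced by a difference. By Lemma \ref{Lflat} and \eqref{prod}, the increment is $\prec(j+1)C^{j+1}(m+\nu)^{*j}*\ell$. So we may take
\[
\mathcal R=\sum_{j\ge1}C_1^{\,j}(m+\nu)^{*j}
\]
with $C_1$ large. By \eqref{conv}, $\|(m+\nu)^{*j}\|_*\le j\|m+\nu\|_1^{j-1}\|m+\nu\|_*$. Both bounds on $\mathcal R$ follow once $C_1\eps_1\le\frac12$.
\end{proof}

Since $N(0)=0$, the choice $h_2=0$, $\ell=m$ bounds $N(h_1)$ itself. The choice $\tau=0$, with \eqref{conv}, shows that $N$ is continuous from $H^2$ to $H^1$ on the set where $\jx\hat h$ is small in $L^1$.

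\section{Proof of Theorem \ref{T1}: Local well-posedness for two phases}\label{S5}
We treat cases {\bf(a)}, {\bf(b)} and {\bf(c)} together. Let $\delta=2\kappa/3$, and take $T=1$, $T=d_0/(2\delta)$ and $T=\infty$ in the three cases, respectively. In case {\bf(c)}, $[0,T]$ means $[0,\infty)$, and we work with functions of mean zero, a property which \eqref{evol} preserves.

In case {\bf(b)} we have $\lambda\ge\kappa|\xi|\tanh(d_0|\xi|)\ge\kappa|\xi|-C$, and otherwise $\lambda=\kappa|\xi|$. So $E(\xi,t)=e^{-t(\lambda(\xi)-\delta|\xi|)}$ satisfies
\begin{equation}\label{E}
\sup_{0\le t\le T}E(\xi,t)\le C_0,\qquad \jx\int_0^TE(\xi,t)\,dt\le C_0 ,
\end{equation}
where $\xi\ne0$ in case {\bf(c)}.

\subsection{Existence}
For $h\in C([0,T];H^2)$ define
\[
h^*(\xi)=\sup_{t\in[0,T]\cap\mathbb Q}e^{\delta t|\xi|}\jx|\hat h(\xi,t)| .
\]
By continuity, $\jD h(t)\prec h^*$ with $\tau=\delta t$, for every $t\in[0,T]$. Put $m_0=\jx|\hat h_0|$, so that $\|m_0\|_1\le\eps$, and let
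\[
\mathbb B=\big\{h\in C([0,T];H^2):\ \|h^*\|_1\le2C_0\eps,\ \ \|h^*\|_*\le2C_0\|m_0\|_*\big\},
\]
with the distance $\|(h_1-h_2)^*\|_1$. This metric space is complete. Indeed, the two bounds pass to limits by Fatou's lemma, and the second bound upgrades continuity in the Wiener norm to continuity in $H^2$ by dominated convergence.

On $\mathbb B$ consider the map
\[
\mathcal Th(t)=e^{-t\lambda(D)}h_0+\int_0^te^{-(t-s)\lambda(D)}N(h(s))\,ds .
\]
We have $\|\nu\|_1+\|\nu\|_*\le C\eps$. Take $\eps$ so small that Proposition \ref{PN} applies whenever $\|m\|_1\le6C_0\eps$. Apply it at each time $s$ with $\tau=\delta s$. Since
\[
e^{\delta t|\xi|}e^{-(t-s)\lambda}e^{-\delta s|\xi|}=E(\xi,t-s),
\]
the bounds \eqref{E} give
\begin{equation}\label{maj}
(\mathcal Th)^*\le C_0\,(m_0+\mathcal R*h^*),\qquad (\mathcal Th_1-\mathcal Th_2)^*\le C_0\,\mathcal R*(h_1-h_2)^* .
\end{equation}
Here $\mathcal R$ corresponds to $m=h^*$ in the first inequality and to $m=h_1^*+h_2^*$ in the second. In both, $\|\mathcal R\|_1\le C\eps$. In the first, \eqref{conv} also gives
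\[
\|\mathcal R*h^*\|_*\le C\big(\|h^*\|_*+\eps\big)\|h^*\|_1+C\eps\|h^*\|_*\le C\eps\|h^*\|_* .
\]
The function $\mathcal Th$ is continuous in $H^1$, hence in $H^2$ by dominated convergence. For small $\eps$, therefore, $\mathcal T$ maps $\mathbb B$ into itself and is a contraction. Its fixed point $h$ solves \eqref{evol}, lies in $C^1([0,T];H^1)$, and satisfies
\begin{equation}\label{key}
\jx|\hat h(\xi,t)|\le e^{-\delta t|\xi|}h^*(\xi),\qquad \|h^*\|_*\le C|h_0|_2 .
\end{equation}

\subsection{The estimates}
Since $\jx\int_0^Te^{-2\delta t|\xi|}dt\le C$, inequality \eqref{key} implies \eqref{bound}. The energy law \eqref{energy} is the time integral of \eqref{diss}, because $w_2(\cdot,0)=h_t$.

\subsection{Uniqueness}
Let $\tilde h$ be another solution with the same data, and suppose that $\tilde h=h$ up to a time $t_0$. By continuity in $H^2$, the $L^1$ norms of $\jx\hat h$ and $\jx\hat{\tilde h}$ stay below $3C_0\eps$ on some interval $[t_0,t_1]$. Both functions solve \eqref{evol} there. Let $z=h-\tilde h$. Duhamel's formula, \eqref{E}, and Proposition \ref{PN} with $\tau=0$ give
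\[
\int_{t_0}^{t_1}\!\big\|\jx|\hat z|\big\|_1\,dt\le C_0\int_{t_0}^{t_1}\!\big\|\,|\widehat{N(h)}-\widehat{N(\tilde h)}|\,\big\|_1\,dt\le C\eps\int_{t_0}^{t_1}\!\big\|\jx|\hat z|\big\|_1\,dt .
\]
Thus $z=0$ on $[t_0,t_1]$, and the two solutions agree as long as both are defined. \qed

\section{Proof of Theorem \ref{T2}: Global existence and decay}\label{S6}
Section \ref{S5} gives everything except the decay. Since $|\xi|\ge1$ on the support of $\hat h$, \eqref{key} yields $|h(t)|_2\le Ce^{-\delta t}|h_0|_2$. Proposition \ref{PN}, with $\tau=0$, $\nu=0$ and $m=\ell=\jx|\hat h(t)|$, then gives
\[
|N(h(t))|_0\le C|h(t)|_2^2\le Ce^{-4\kappa t/3}|h_0|_2^2 .
\]
Hence
\[
|h(t)|_0\le e^{-\kappa t}|h_0|_0+C|h_0|_2^2\int_0^te^{-\kappa(t-s)}e^{-4\kappa s/3}\,ds\le c(h_0)e^{-\kappa t}.
\]
Interpolation with the $H^2$ bound proves \eqref{decay}. \qed

\section{Proof of Theorem \ref{T3}: Local well-posedness for one phase}\label{S7}
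After rescaling time and translating, we may assume that $\mu=\rho=1$ and $c_b=0$. Then $u=-\nabla\phi$, where $\phi=p+y$ is harmonic in $\{0<y<h\}$, equals $h$ on the interface, and satisfies $\phi_y=0$ on the bottom.

Constants may now depend on $h_0$. A map between Banach spaces is called \emph{smooth} if it is $C^\infty$. In each of the Banach algebras $C^{1/2}$, $H^1(\T)$, $H^2(\T)$ and $H^{3/2}(\T^2)$, composition with a function that is holomorphic near the range is a smooth operation.

\subsection{The velocity in H\"older norms}
Extend $\phi$ evenly in $y$ and set $\tilde\phi(x,y)=\phi(x,yh(x))$ on $S=\T\times(-1,1)$. Then
\[
\dv(\mathsf a\nabla\tilde\phi)=0,\qquad \tilde\phi|_{y=\pm1}=h,\qquad
\mathsf a=\begin{pmatrix}h&-yh'\\-yh'&(1+y^2h'^2)/h\end{pmatrix}.
\]
Since $H^2(\T)\subset C^{1,1/2}(\T)$, the matrix $\mathsf a\in C^{1/2}(\bar S)$ depends smoothly on positive $h\in H^2$. Let $\mathsf a_0$ be one such matrix, and let $\mathcal S$ be its solution operator from Theorem \ref{Schauder}. Then
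\[
\tilde\phi-h=\mathcal S\big((\mathsf a_0-\mathsf a)\nabla(\tilde\phi-h)-\mathsf a\nabla h\big).
\]
For $\mathsf a$ near $\mathsf a_0$, a Neumann series solves this equation in $C^{1,1/2}(\bar S)$. So $u(x,yh(x))\in C^{1/2}(\bar S)$ depends smoothly on $h$.

On the interface define
\[
A=A(h)=1+u\cdot(-h',1)=-\nabla p\cdot(-h',1).
\]
The one-phase problem is the equation $h_t=A(h)-1$. By \eqref{RT}, $h_0$ belongs to the open set
\[
\mathcal O=\{h\in H^2(\T):\ h>0,\ A(h)>0\}.
\]

\subsection{A formula for the speed of the interface}

\begin{proposition}\label{PA}
There is a smooth map $R:\mathcal O\to H^{3/2}(\T)$ such that, with $\theta=\arctan h'$,
\begin{equation}\label{formula}
A=\sqrt{1+h'^2}\,\exp\big(-H\theta+R(h)\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the logarithm.} The function $U=1+u_2+iu_1$ is holomorphic in $z=x+iy$. Differentiating $\phi(x,h(x))=h(x)$ gives $u_1+h'(1+u_2)=0$. Hence $(1+ih')U=A$ on the interface, and so $\re U>0$ there. On the bottom, $\re U=1$. By the maximum principle, $\re U>0$ throughout the fluid. Therefore $W=\log U$ is holomorphic, and it is $C^{1/2}$ up to the boundary. Its traces on the two boundaries depend smoothly on $h\in\mathcal O$. The trace on the interface is
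\[
g=\log\frac{A}{\sqrt{1+h'^2}}-i\theta .
\]
Define $R=\re g+H\theta$. Then \eqref{formula} holds, and it remains to prove that $R$ is regular. Let $\Pi$ be the projection onto frequencies $\xi\ge0$. The function $R$ is real, and $\hat R(\xi)=\hat g(\xi)$ for $\xi>0$. Thus
\begin{equation}\label{Rg}
R=\re\big(2\Pi g-\hat g(0)\big),\qquad g=R-H\theta-i\theta .
\end{equation}

\emph{Step 2: Cauchy's theorem.} The map $\omega=e^{iz}$ takes the fluid onto the region between the unit circle and the inner curve $Z(x)=e^{ix-h(x)}$. Apply Cauchy's theorem in that region to $(W-g(x))/(\omega-Z(x))$. This function is $O(|\omega-Z(x)|^{-1/2})$, so its boundary singularity contributes nothing. We obtain
\begin{equation}\label{cauchy}
\frac1{2\pi i}\int_\T\big(g(x')-g(x)\big)\frac{Z'(x')\,dx'}{Z(x')-Z(x)}=Y(x)-g(x),
\end{equation}
where
\[
Y(x)=\frac1{2\pi}\int_\T\frac{W(x',0)\,e^{ix'}}{e^{ix'}-Z(x)}\,dx' .
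\]
Because $|Z|<1$, the function $Y$ lies in $H^2$ and depends smoothly on $h$.

\emph{Step 3: the kernel.} Let
\[
Q(x,x')=\frac{Z(x')-Z(x)}{e^{ix'}-e^{ix}} .
\]
The same quotient for $e^{inx}$ in place of $Z$ is a sum of $|n|$ distinct monomials $\pm e^{i(jx+kx')}$, with $j+k=n-1$ and $|j|,|k|\le|n|$. Different $n$ give different monomials. Hence
\[
\|Q\|_{H^{3/2}(\T^2)}^2\le C\sum_n|n|^4|\hat Z(n)|^2\le C|Z|_2^2 .
\]
The function $Q$ has no zeros, because $Z$ is injective and $Z'\ne0$. The same is true of the quotient $Q_s$ formed with $sh$ in place of $h$, for $0\le s\le1$, and $Q_0=1$. So $Q=e^L$, where
\[
L=\int_0^1Q_s^{-1}\partial_sQ_s\,ds\in H^{3/2}(\T^2)
\]
depends smoothly on $h$. It follows that
\[
\frac{Z'(x')}{Z(x')-Z(x)}=\frac{ie^{ix'}}{e^{ix'}-e^{ix}}+\partial_{x'}L(x,x').
\]
The first term contributes $\Pi g-g$ to the left side of \eqref{cauchy}, as one checks on $g=e^{inx}$. The second has mean zero in $x'$. Thus \eqref{cauchy} becomes
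\begin{equation}\label{Pg}
\Pi g=Y+\mathcal Kg,\qquad \mathcal Kg(x)=-\frac1{2\pi i}\int_\T\partial_{x'}L(x,x')\,g(x')\,dx' .
\end{equation}

\emph{Step 4: the gain of regularity.} We have $|\widehat{\mathcal Kg}(j)|\le\sum_k|k|\,|\hat L(j,k)|\,|\hat g(-k)|$. For $0\le\sigma\le1$ we also have $\langle j\rangle^{\sigma+1/2}\langle k\rangle^{1-\sigma}\le(1+|j|+|k|)^{3/2}$. By the Cauchy--Schwarz inequality,
\[
|\mathcal Kg|_{\sigma+1/2}\le C\|L\|_{H^{3/2}(\T^2)}\,|g|_\sigma,\qquad 0\le\sigma\le1 .
\]
The map $h\mapsto\theta$ is smooth into $H^1$, and $h\mapsto g$ is smooth into $L^2$. Use \eqref{Pg} and \eqref{Rg} with $\sigma=0$, then $\sigma=\frac12$, then $\sigma=1$. We find in turn that $R$ and $g$ are smooth into $H^{1/2}$, that they are smooth into $H^1$, and that $R$ is smooth into $H^{3/2}$.
\end{proof}

\subsection{The quasilinear equation}
By the divergence theorem, $A-1$ has mean zero. So the mean of $h$ is conserved, and we may take $f=h''$ as the unknown. From now on, $h$ denotes the function with $h''=f$ and the same mean as $h_0$.

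Put $c=(1+h'^2)^{-1}$, so that $\theta'=cf$. Differentiating \eqref{formula} gives $A'=A(h'\theta'-H\theta'+R')$. The equation $h_t=A-1$ is therefore equivalent to
\begin{equation}\label{quasi}
f_t=\partial_x\big(\mathcal A(h)f+r(h)\big),\qquad \mathcal A(h)f=Ah'cf-AH(cf),\qquad r(h)=AR'.
\end{equation}
The coefficients $A$, $h'$, $c$ depend smoothly on $h$ in $H^1$. Multiplication by an $H^1$ function is bounded on $L^2$ and on $H^1$, hence on $H^{1/2}$. Consequently the maps
\[
\mathcal A:\mathcal O\to\mathcal L(H^{1/2}),\qquad r:\mathcal O\to H^{1/2}
\]
are smooth. They commute with translations.

Let $\mathbb E_T$ be the space of mean-zero functions in $C([0,T];L^2)\cap L^2(0,T;H^{1/2})$, and put $\mathcal A_0=\mathcal A(h_0)$. By Lemma \ref{Garding} and Theorem \ref{Lions}, for $T\le1$ the problem
\begin{equation}\label{lin}
\varphi_t-\partial_x\mathcal A_0\varphi=\partial_xJ,\qquad\varphi(0)=\varphi_0
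\end{equation}
has a unique solution in $\mathbb E_T$, and
\[
\|\varphi\|_{\mathbb E_T}\le C\big(|\varphi_0|_0+\|J\|_{L^2H^{1/2}}\big)
\]
with $C$ independent of $T$.

\subsection{Existence and uniqueness}\label{S74}
Let $\Psi_\sigma(f)$ be the solution of \eqref{lin} with $\varphi_0=h_0''$ and
\[
J=\big(\mathcal A(h)-\mathcal A_0\big)f+r(h)+\sigma f .
\]
Solutions of \eqref{quasi} are the fixed points of $\Psi_0$. The real parameter $\sigma$ will be used in Section \ref{S8}.

Let $f^\flat$ solve \eqref{lin} with $\varphi_0=h_0''$ and $J=0$. Given a small $\beta>0$, choose $T\le\beta^4$ such that
\[
\sup_{t\le T}|f^\flat(t)-h_0''|_0+\|f^\flat\|_{L^2(0,T;H^{1/2})}\le\beta .
\]
Let $\mathbb B_\beta$ be the closed ball of radius $\beta$ about $f^\flat$ in $\mathbb E_T$. For $f\in\mathbb B_\beta$ we have
\[
\sup_{t\le T}|h(t)-h_0|_2\le C\beta,\qquad\|f\|_{L^2H^{1/2}}\le2\beta .
\]
The maps $\mathcal A$ and $r$ are bounded and Lipschitz near $h_0$. Hence, for $|\sigma|\le\beta$ and $f,f_1,f_2\in\mathbb B_\beta$,
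\begin{align*}
\|\Psi_\sigma(f)-f^\flat\|_{\mathbb E_T}&\le C\big(\beta^2+\sqrt T\big)\le C\beta^2,\\
\|\Psi_\sigma(f_1)-\Psi_\sigma(f_2)\|_{\mathbb E_T}&\le C\big(\beta+\sqrt T\big)\|f_1-f_2\|_{\mathbb E_T}\le C\beta\|f_1-f_2\|_{\mathbb E_T}.
\end{align*}
For small $\beta$, the map $\Psi_\sigma$ sends $\mathbb B_\beta$ into $\mathbb B_{\beta/2}$ and has Lipschitz constant at most $\frac12$. The fixed point of $\Psi_0$ gives a solution $h\in C([0,T];\mathcal O)\cap L^2(0,T;H^{2.5})$.

Any solution in $C([0,T];H^2)\cap L^2(0,T;H^{2.5})$ with the same data has its second derivative in $\mathbb B_\beta$ once $T$ is reduced. It therefore agrees with $h$ for a short time. Since $h(t)\in\mathcal O$, this argument can be restarted at any time up to which the two agree. This proves uniqueness.

Green's formula gives $\int hh_t\,dx=-\int|u|^2$, which is \eqref{energy}. The vertical translation does not affect this identity, because the mean of $h$ is conserved. Finally, in the original coordinates, the left side of \eqref{bound} tends to $|h_0|_2^2$ as $T\to0$. So \eqref{bound} holds with $C=2$ after reducing $T$; if $h_0=0$, then $h=0$. \qed

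\section{Proof of Theorem \ref{T4}: Instantaneous smoothing}\label{S8}

\subsection{Two phases}
By \eqref{key}, $h(\cdot,t)$ extends holomorphically to the strip $|\operatorname{Im}x|<\delta t$.

\subsection{One phase}
Let $f=h''$ be the fixed point from Section \ref{S74}, and put $f^\sigma(x,t)=f(x+\sigma t,t)$. By translation invariance, $f^\sigma$ solves \eqref{quasi} with the extra term $\sigma f^\sigma_x$ and the same initial value. As $\sigma\to0$ we have $f^\sigma\to f$ in $\mathbb E_T$. So, for small $\sigma$, the function $f^\sigma$ lies in the interior of $\mathbb B_\beta$ and is the fixed point of $\Psi_\sigma$.

The map $(\sigma,f)\mapsto\Psi_\sigma(f)$ is smooth, because $\mathcal A$ and $r$ are, and $\|D_f\Psi_\sigma\|\le\frac12$. By the implicit function theorem, $\sigma\mapsto f^\sigma\in\mathbb E_T$ is smooth near $0$. Its $k$th derivative at $0$ is $t^k\partial_x^kf$. Hence $t^k\partial_x^{k+2}h\in C([0,T];L^2)$ for every $k$. \qed

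\appendix
\section{Auxiliary results}\label{app}

\subsection{Two classical theorems}

\begin{theorem}[Schauder; {\cite[Theorems 8.33 and 8.34]{GT}}]\label{Schauder}
Let $S=\T\times(-1,1)$, which is diffeomorphic to a planar annulus. Let $\mathsf a_0\in C^{1/2}(\bar S)$ be a positive definite matrix field. For each vector field $F\in C^{1/2}(\bar S)$, the solution $\mathcal SF\in H^1_0(S)$ of $\dv(\mathsf a_0\nabla\mathcal SF)=\dv F$ belongs to $C^{1,1/2}(\bar S)$, and $\|\mathcal SF\|_{C^{1,1/2}}\le C\|F\|_{C^{1/2}}$.
\end{theorem}

\begin{theorem}[Lions; {\cite[Chapter 3]{LM}}]\label{Lions}
Let $\mathcal V\subset\mathcal X\subset\mathcal V'$ be a Gelfand triple of Hilbert spaces. Let $\mathcal D:\mathcal V\to\mathcal V'$ be bounded, with $\langle\mathcal D\varphi,\varphi\rangle\ge\alpha\|\varphi\|_{\mathcal V}^2-C\|\varphi\|_{\mathcal X}^2$ for some $\alpha>0$. For $\varphi_0\in\mathcal X$ and $F\in L^2(0,T;\mathcal V')$, the problem $\varphi_t+\mathcal D\varphi=F$, $\varphi(0)=\varphi_0$ has a unique solution in $C([0,T];\mathcal X)\cap L^2(0,T;\mathcal V)$. Its norm in that space is at most $C(\|\varphi_0\|_{\mathcal X}+\|F\|_{L^2\mathcal V'})$, uniformly for $T\le1$.
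\end{theorem}

We use this with $\mathcal D=-\partial_x\mathcal A_0$, taking for $\mathcal V$ and $\mathcal X$ the mean-zero subspaces of $H^{1/2}(\T)$ and $L^2(\T)$.

\subsection{A G\aa rding inequality}

\begin{lemma}\label{Garding}
Let $b,A,c\in H^1(\T)$ be real, with $Ac>0$. There are $\alpha,C>0$ such that, for all real $\varphi\in H^{1/2}(\T)$,
\[
\big\langle b\varphi-AH(c\varphi),\varphi'\big\rangle\ge\alpha|\varphi|_{1/2}^2-C|\varphi|_0^2 .
\]
\end{lemma}

\begin{proof}
By density we may take $\varphi$ smooth. Suppose first that $b,A,c$ are trigonometric polynomials. Their commutators with $\Lambda^{1/2}$ are bounded on $L^2$, because $\big||j|^{1/2}-|k|^{1/2}\big|\le|j-k|^{1/2}$. Since $\partial_xH=\Lambda$, integration by parts shows that the left side equals
\[
\big\langle\Lambda^{1/2}(c\varphi),\Lambda^{1/2}(A\varphi)\big\rangle+O(|\varphi|_0^2)=\int Ac\,|\Lambda^{1/2}\varphi|^2\,dx+O\big(|\varphi|_0|\varphi|_{1/2}\big).
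\]
This proves the inequality with an $\alpha$ that depends only on $\min(Ac)$. In general, approximate $b,A,c$ in $H^1$ by trigonometric polynomials. This changes $\min(Ac)$ by $o(1)$ and the left side by $o(1)|\varphi|_{1/2}^2$, so a sufficiently close approximation proves the claim.
\end{proof}

\end{document}
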